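\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\per}{\mathsf{per}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\def\run{{\mathcal R}}
\def\surface{{\mathbb S}}
\def\d{\partial}

\title[The number of maps from a surface to a graph]
{The number of maps from a surface to a graph grows like $(2g)!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and results}

Let $\F$ be a nonabelian free group of finite rank. In how many
essentially different ways can an element of $\F$ be a product of $g$
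commutators? Let $\surface_g$ be the oriented surface of genus $g$ with
one boundary circle, and write
$$H_g=\pi_1(\surface_g)=\langle a_1,b_1,\dots,a_g,b_g\rangle,\qquad
\d_g=[a_1,b_1]\cdots[a_g,b_g].$$
Put $P_g=\langle\d_g\rangle$. A homomorphism $h:H_g\to\F$ with
$h(\d_g)=x$ is called a {\it genus $g$ representation of $x$}. We count
representations up to the following relation, which is due to Sela and
is given here in the form used by Bestvina and Feighn \cite{bf}.

\begin{definition}\label{d:twist}
Suppose that $H_g$ splits over a cyclic group $E$ with $\d_g$ in a vertex
group $A$, and that $z\in\F$ centralizes $h(E)$. A {\it fractional Dehn
twist} leaves $h$ unchanged on $A$ and
\begin{itemize}
\item conjugates $h|B$ by $z$, if the splitting is $A*_EB$;
\item replaces $h(t)$ by $zh(t)$, if the splitting is an HNN extension
with stable letter $t$ and $t^{-1}Et\subset A$.
\end{itemize}
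Representations of $x$ are {\it equivalent} if they are joined by a
sequence of such twists.
\end{definition}

The class of $h$ is unchanged if $h$ is precomposed with an automorphism
fixing $\d_g$, or conjugated by an element that centralizes $x$
\cite[Remark~1.3]{bf}. Automorphisms alone would not give a bounded
count, as the words $[u^m,v]$ show \cite[Example~1.4]{bf}.

A general theorem of Sela \cite{sela} provides a finite set of proper
quotients of $H_g$, a {\it factor set}, such that the number of classes
of representations of $x$ with no member factoring through one of them is
bounded independently of $x$. Let $N(H_g,P_g)$ denote the least such
bound, for any chosen factor set.

To estimate this number, Bestvina and Feighn introduced four functions.
A representation is {\it admissible} if it is injective and its image is
closed under taking roots in $\F$. The {\it genus} of $x$ is the least
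genus of a representation of $x$.

\begin{definition}
Consider the following quantities attached to $x\in\F$.
\begin{enumerate}
\item The number of classes of genus $g$ representations of $x$.
\item The number of such classes all of whose members are injective.
\item The number of images of admissible genus $g$ representations of
$x$.
\end{enumerate}
Their suprema over $x\in\F$ are $M_\F(g)$, $f_\F(g)$ and $f'_\F(g)$
respectively. The suprema of (2) and (3) over the elements of genus
exactly $g$ are $\hat f_\F(g)$ and $\hat f'_\F(g)$.
\end{definition}

Only $M_\F$ is new. A representation equivalent to an admissible one is
admissible and has the same image \cite[Proposition~1.7]{bf}. Hence
$$\hat f'_\F(g)\ \le\ \hat f_\F(g),\ f'_\F(g)\ \le\ f_\F(g)\ \le\
N(H_g,P_g)\ \le\ M_\F(g).$$
Lyndon and Wicks \cite{lw} found an example showing that
$\hat f'_\F(1)\ge2$. The main result of \cite{bf} is that
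$\hat f'_\F(g)\ge 2^g$, which answered Sela's question of whether such
bounds can be arbitrarily large. We find the true order of growth.

\begin{thm}\label{t:main}
There are absolute constants $\kappa,K>0$ such that, for every $\F$ and
every $g\ge1$,
$$\kappa^g\,(2g)!\ \le\ \hat f'_\F(g)\ \le\ M_\F(g)\ \le\ K^g\,(2g)!.$$
\end{thm}

\begin{cor}\label{c:main}
Each of $N(H_g,P_g)$, $f_\F(g)$, $f'_\F(g)$, $\hat f_\F(g)$ and
$\hat f'_\F(g)$ equals $\exp(2g\log g+O(g))$.
\end{cor}

The upper bound counts all classes, so no factor set is needed. Its proof
does not use Sela's theorem or limit groups. There is also a version for
surfaces with several boundary circles, Proposition~\ref{p:upper}.

The closest earlier work on the lower bound is by Duncan and Vdovina
\cite{dv}. For $g>10^{10}$ they found a word of genus $g$ that is a value
of more than $g!$ different Wicks forms. They left open what happens to
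these representations under fractional Dehn twists, so their theorem does
not bound the functions above. In Section~\ref{s:lower} we use two of
their ideas. One is to apply the pigeonhole principle to the boundary
words of labeled trivalent graphs, which already yields the order
$\kappa^g(2g)!$ for Wicks forms. The other is to control the genus by
recording cyclic orders in the labels. We add a random coloring that
makes the representations admissible, and so keeps them inequivalent.

The upper bound is the main part of the paper. Kharlampovich and Myasnikov
\cite{km} show that bounds of Sela's type can be found algorithmically,
but we know of no earlier explicit bound for $N(H_g,P_g)$ or $f_\F(g)$.
Following Culler \cite{culler}, we describe a map of a surface by a way of
gluing the letters of $x$ in pairs. We then guess this gluing at random,
working from large scales to small ones, and show that each relevant class
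is found with probability at least $K^{-g}/(2g)!$. The length of $x$ does
not enter, because each edge of the resulting graph has a bounded total
cost over all scales. Long periodic edges cannot be guessed at bounded
cost, but the ambiguity in them is absorbed by fractional Dehn twists.
Finding matching blocks scale by scale, with periodic blocks treated
separately, is also the plan of the algorithm of Bulteau and Komusiewicz
\cite{bk} for common partitions of two strings. The number of cases
examined there depends on the length of the strings.

\begin{remark}
Our constants $\kappa$ and $K$ are far apart, and we do not determine the
exponential factor in Theorem~\ref{t:main}. For small $g$ the bound $2^g$
of \cite{bf} is better than the one proved here. In particular, we do not
decide whether $f_\F(1)=2$.
\end{remark}

All constants implied by $O(\cdot)$ are absolute.

\section{Labeled graphs and fillings}\label{s:fillings}

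Fix a basis $\B$ of $\F$, and let $R$ be the rose with petals indexed by
$\B$. A graph whose oriented edges are labeled by $\B^{\pm1}$ maps to
$R$. If the map is an immersion then it is injective on $\pi_1$. A
connected, based, immersed graph without valence one vertices is
determined by the subgroup that it represents \cite{stallings}.

A {\it system} $C$ is a finite disjoint union of oriented labeled circles.
Its edges are called {\it letters}, and a sequence of consecutive letters
is an {\it interval}. The system is {\it reduced} if each circle spells a
cyclically reduced word. A {\it chord} is a pair of letters with inverse
labels. A {\it pairing} of $C$ is a partition of its letters into
chords.\footnote{When $C$ is one circle these are the boundings of
\cite[Section~5]{bf}.}

Gluing the two letters of each chord of a pairing gives a labeled graph
$\Gamma$ with a cyclic order at each vertex. We identify the edges of
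$\Gamma$ with the chords and write $\d\Gamma=C$. The thickening
$S(\Gamma)$ is an oriented surface with boundary $C$, and it maps to $R$.
An embedded path in $\Gamma$ whose interior vertices have valence two has
two {\it sides}, which are intervals of $C$ with inverse labels.

Let $D$ be a set of disjoint chords of $C$. For $c\in D$, join the
midpoints of its two letters by an arc $\alpha_c$. Let $Q(C,D)$ be the
oriented surface made from a collar of $C$ by attaching a band along each
$\alpha_c$. It retracts to $C\cup\bigcup\alpha_c$, and we map it to $R$ so
that the arcs go to points. Its boundary consists of $C$ and some
{\it inner} circles, on which one reads the letters not used by $D$. The
inner circles that carry a letter form a system $C/D$, obtained by
{\it surgery} along $D$. If $D$ is part of a pairing $\Gamma$, then
$$\d(\Gamma\setminus D)=C/D\quad\text{and}\quad
S(\Gamma)=Q(C,D)\cup S(\Gamma\setminus D)\cup\text{discs}.$$
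Note that $Q(C,D)$ and $C/D$ do not depend on the other chords of
$\Gamma$.

An edge of a pairing has an endpoint of valence one exactly when its two
letters are consecutive in the boundary. To {\it prune} such an edge is to
delete it, which cancels the two letters. The {\it core} of a graph is
what remains when we prune as long as possible and discard isolated
vertices.

\begin{definition}
A {\it filling} of a finite family of conjugacy classes in $\F$ is a
compact oriented surface $S$ without closed components, a map $S\to R$,
and a bijection from the boundary circles to the family under which each
circle represents its class. {\it Equivalence} of fillings, written
$\sim$, is generated by
\begin{enumerate}
\item homotopies of the map;
\item orientation preserving homeomorphisms that respect the bijections;
\item changes of the map inside an annulus embedded in the interior of
$S$.
\end{enumerate}
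A class is {\it incompressible} if none of its members kills an essential
simple closed curve, that is, one which does not bound a disc in $S$.
\end{definition}

A system represents a family of conjugacy classes, so we may speak of its
fillings. Since $R$ is aspherical, changing a map inside a disc does not
change its homotopy class.

\begin{lemma}\label{l:glue}
Cut a filling along disjoint simple closed curves, replace the pieces by
equivalent fillings, and glue them back in the same pattern. The result is
equivalent to the original filling.
\end{lemma}

\begin{proof}
Thicken the curves to annuli. Each move on a piece extends to a move on
the whole surface. After performing these moves we have two maps that
agree outside the annuli.
\end{proof}

\begin{lemma}[Culler \cite{culler}]\label{l:culler}
A filling of a reduced system $C$ that kills no essential simple closed
curve is equivalent to $S(\Gamma)$ for some pairing $\Gamma$ of $C$.
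\end{lemma}

\begin{proof}
Make the map equal to the labeling on the boundary and transverse to the
midpoints of the petals. Closed curves in the preimage of the midpoints
are killed, so they bound discs and can be removed. The remaining arcs
pair the letters. Every simple closed curve in a complementary region is
killed, so the regions are discs. Thus the surface is the thickening of
the dual graph.
\end{proof}

The next lemma will take care of periodic edges.

\begin{lemma}\label{l:circle}
Let $\varphi,\varphi':S\to R$ agree outside a compact connected subsurface
$S_0$. Suppose that on $S_0$ they factor as $\gamma\theta$ and
$\gamma\theta'$, where $\gamma:\R/\Z\to R$ is a loop and
$\theta,\theta':S_0\to\R/\Z$ agree on the frontier of $S_0$. If
$\theta'-\theta$ has degree zero along each component of $S_0\cap\d S$,
then $(S,\varphi)\sim(S,\varphi')$.
\end{lemma}

\begin{proof}
After a homotopy of $\theta'$ that is constant on the frontier,
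$\theta'-\theta$ vanishes on $\d S_0$. We may take it to be smooth. The
preimage of a nonzero regular value is a union of disjoint simple closed
curves in the interior of $S_0$. After a further homotopy,
$\theta'-\theta$ vanishes outside disjoint annuli around these curves.
\end{proof}

\section{Many representations}\label{s:lower}

This section is devoted to the lower bound.

\begin{prop}\label{p:lower}
There is $\kappa>0$ such that $\hat f'_\F(g)\ge\kappa^g(2g)!$ for all $\F$
and all $g\ge1$.
\end{prop}

By \cite[Corollary~7.1]{bf}, $\hat f'_\F(g)$ is the same for all
nonabelian free groups of finite rank, so we are free to choose $\B$.
Since $\hat f'_\F(g)\ge1$, we may assume that $g$ is large.

A {\it cubic map} will mean a trivalent graph with cyclic orders at its
vertices whose thickening is $\surface_g$, together with an oriented edge,
its {\it root}. It has $V=4g-2$ vertices and $6g-3$ edges. The number of
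cubic maps is
$$t_g=\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!};$$
see \cite{wl} or \cite[Theorem~1.1]{bv}. By Stirling's formula
$t_g\ge(2g)!$ for large $g$. Set $r=\lfloor\frac14\log_2g\rfloor$ and
$z=\lfloor g^{3/4}\rfloor$.

\begin{lemma}\label{l:girth}
At least half of all cubic maps have a set $Z$ of at most $z$ edges such
that every circuit of length at most $r$ contains an edge of $Z$.
\end{lemma}

\begin{proof}
Take $V$ numbered vertices, each with three half-edges numbered by $\Z/3$.
Choose a perfect matching of the half-edges and a root, uniformly at
random. A cubic map has no automorphisms fixing its root, so each one
arises in $V!\,3^V$ ways. The probability of getting a cubic map is
therefore $t_gV!\,3^V/(3V\cdot(3V-1)!!)$. Up to factors polynomial in $g$
this is
$$\binom{4g}{g}\binom{12g}{6g}^{-1}\frac{3^{4g}\,2^{6g}}{12^g},$$
which is at least $g^{-O(1)}$ by Stirling's formula.

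Let $k=\lceil\sqrt g\,\rceil$. Given lengths at most $r$ with sum $s$,
there are at most $(6V)^s$ possible sequences of $k$ vertex-disjoint
circuits with these lengths. Each is present with probability at most
$(2V)^{-s}$, because $2s\le V$. So the probability of $k$ vertex-disjoint
circuits of length at most $r$ is at most $(3^{r+1})^k/k!$. Since
$3^r\le g^{0.4}$, this is at most $e^{-k}$ for large $g$.

Hence, in at least half of the cubic maps, a maximal family of
vertex-disjoint circuits of length at most $r$ has fewer than $k$ members.
Let $Z$ consist of the edges incident to their vertices. Then
$|Z|\le3kr\le z$.
\end{proof}

\begin{lemma}\label{l:color}
Let $\Gamma$ and $Z$ be as in Lemma~\ref{l:girth}, and let $q=2^{24}$. The
edges of $\Gamma\setminus Z$ can be colored with $q$ colors so that the
following never happens: $e_1\cdots e_r$ and $e'_1\cdots e'_r$ are reduced
paths in $\Gamma\setminus Z$ and, for each $i$, $e_i$ and $e_i'$ are
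different unoriented edges of the same color.
\end{lemma}

\begin{proof}
Color independently and uniformly. Neither path repeats an edge, so each
edge occurs in at most two of the $r$ equations between colors. At least
$r/2$ of the equations are therefore independent, and all of them hold
with probability at most $q^{-r/2}=2^{-12r}$. The number of pairs of paths
is at most $36g^24^r=O(2^{10r})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $\B=\Z/3\times\Z/3\times\{1,\dots,q+z\}$. Say that $(i,j,s)$
{\it begins with $i$} and {\it ends with $j$}, and that its inverse begins
with $j$ and ends with $i$.

Take $\Gamma$ as in Lemma~\ref{l:girth}. Color $\Gamma\setminus Z$ by
Lemma~\ref{l:color}, and give the edges of $Z$ distinct colors larger than
$q$. Number the half-edges at each vertex by $\Z/3$ so that a boundary
path arriving along number $j$ leaves along number $j+1$. Orient the edges
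arbitrarily, and label an edge of color $s$ from half-edge $i$ to
half-edge $j$ by $(i,j,s)$. This labeling is an immersion. Let $w$ be the
boundary word, read starting with the root, and let $v_0$ be the initial
vertex of the root. We obtain an injective genus $g$ representation of $w$
with image $A=\pi_1(\Gamma,v_0)\subset\F$.

\medskip
\noindent{\it Claim 1: $A$ is closed under taking roots.}
Suppose that $y^n\in A$ with $y\ne1$ and $n\ge1$. Write $y=cuc^{-1}$
without cancellation, with $u$ cyclically reduced. Then $c$ labels a path
from $v_0$ to a vertex $v$, and $u^n$ labels a loop at $v$. Let $v'$ be
the end of the path from $v$ labeled $u$. If $v'\ne v$, consider the
infinite paths from $v$ and from $v'$ labeled $uuu\cdots$. Since the
labeling is an immersion, they are never at the same vertex at the same
time. So at each step they cross different edges of the same color, and
these cannot lie in $Z$. This contradicts Lemma~\ref{l:color}. Thus $v'=v$
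and $y\in A$.

\medskip
\noindent{\it Claim 2: $w$ has genus $g$.}
In the cyclic word $w$, a letter ending with $j$ is followed by one
beginning with $j+1$. Hence $w$ is cyclically reduced, and in any pairing
of $w$ every valence is divisible by $3$. Such a pairing has $6g-3$ edges
and at most $4g-2$ vertices, so its genus is at least $g$. The genus of a
cyclically reduced word is the least genus of its pairings
\cite{culler}, and the claim follows.

\medskip
The word $w$ has length $12g-6$, and at most $2z$ of its letters have
color larger than $q$. The number of such words is at most
$$(18q)^{12g}\,(1+12g\cdot18z)^{2z}=e^{O(g)}.$$
So a single word $w$ comes from at least $e^{-O(g)}(2g)!$ cubic maps. The
subgroup $A$ determines the based labeled graph. The path from $v_0$
labeled $w$ then determines the root and the cyclic orders. Thus these
cubic maps give admissible representations of $w$ with distinct images.
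\end{proof}

\section{Periodic words}\label{s:words}

We now begin the proof of the upper bound. A positive integer $p$ is a
{\it period} of the word $t_1\cdots t_n$ if $t_i=t_{i+p}$ whenever both
are defined. The least period of $t$ is $\per(t)$, and the empty word has
$\per=0$. We use the theorem of Fine and Wilf \cite{fw} in this form:
\begin{itemize}
\item[(FW)] If two subwords of a word have periods $p$ and $p'$ and
overlap in at least $p+p'$ letters, then their union has period
$\gcd(p,p')$.
\end{itemize}
A {\it scale} is one of the numbers $\frac12,1,2,4,\dots$. Throughout this
section $\ell$ is a scale.

\begin{definition}
For a word $t$, set
$$\rho(t)=\min\ \max\{\per(y),\,|z|,\,\per(y')\},$$
where the minimum is over factorizations $t=yzy'$ into possibly empty
subwords. Call $t$ {\it rough} (at scale $\ell$) if $|t|\le18\ell$ and
$\rho(t)>\ell$.
\end{definition}

The function $\rho$ is invariant under inversion and does not increase on
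passing to a subword. For nonempty $t$ we have
$1\le\rho(t)\le\per(t)\le|t|$.

\begin{example}
If $u$ and $v$ are distinct basis elements and $n\ge1$, then $u^nvu^n$ has
least period $n+1$, while $\rho(u^nvu^n)=1$. We use $\rho$ in place of
$\per$ so that such a word costs nothing at the many scales between $1$
and $n$.
\end{example}

\begin{lemma}\label{l:rough}
\begin{enumerate}
\item If $\ell<\per(t)\le2\ell$, then every subword of $t$ of length
$8\ell$ is rough and has least period $\per(t)$.
\item If $\ell<\rho(t)\le2\ell$, then $t$ has a rough subword.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The statement about least periods is immediate from (FW). If a
subword of length $8\ell$ had $\rho\le\ell$, it would contain a word of
length at least $3\ell$ with a period at most $\ell$. By (FW), so would
be the least period of $t$, a contradiction.

(2): Write $t=yzy'$ with $\per(y),|z|,\per(y')\le2\ell$. If $y$ is longer
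than $8\ell$, replace it by its suffix $y_0$ of length $8\ell$. We claim
that $\rho$ stays above $\ell$. Otherwise $y_0zy'=y_1z_1y_1'$ with
$\per(y_1),|z_1|,\per(y_1')\le\ell$. One of $y_1$ and $y_1'$ overlaps $y$
in at least $3\ell$ letters, so its union with $y$ has a period at most
$\ell$ by (FW). If this is $y_1$, what follows the union in $t$ is a
suffix of $z_1y_1'$. If it is $y_1'$, the union is all of $t$. In both
cases $\rho(t)\le\ell$, which proves the claim. Now shorten $y'$ in the
same way. The result has length at most $18\ell$.
\end{proof}

Divide each circle of a system into intervals called {\it cells}. Each
cell has $\lceil\ell/8\rceil$ letters, except that one cell on each circle
may be shorter. The next lemma says that two rough intervals whose
positions are roughly known can be aligned in only boundedly many ways.

\begin{lemma}\label{l:align}
There is an absolute constant $k_0$ with the following property. To each
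pair of cells $\sigma,\sigma'$ one can assign a set
$\Lambda(\sigma,\sigma')$ of at most $k_0$ chords such that, whenever
disjoint intervals $I,I'$ have first letters in $\sigma,\sigma'$ and are
labeled by mutually inverse rough words, one of the $|I|$ chords matching
$I$ with $I'$ belongs to $\Lambda(\sigma,\sigma')$.
\end{lemma}

\begin{proof}
If $\ell\le8$ there are only $O(1)$ pairs $I,I'$, so let $\ell\ge16$. Read
the circle containing $\sigma$ forward to get a bi-infinite word $X$. Read
the circle containing $\sigma'$ backward, inverting the labels, to get
$X'$. A pair $I,I'$ gives an equality
$$X[s,s+n)=X'[s',s'+n)$$
between words of least period greater than $\ell$. Here $s$ and $s'$ lie
in fixed ranges of length $O(\ell)$. After dividing into $O(1)$ cases and
shifting indices, we may assume that $s,s'\in(-\ell/8,0]$. Then
$[s,s+n)$ contains $[0,7\ell/8)$, and position $0$ of $X$ is matched with
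position $d=s'-s$ of $X'$, where $|d|<\ell/8$. It suffices to show that at
most two values of $d$ occur.

Suppose that $d_1\ne d_2$ occur. Then $X[0,7\ell/8)$ has period
$p=|d_1-d_2|<\ell/4$, and hence so does $X'[\ell/8,3\ell/4)$. Extend these
two subwords to maximal subwords $U$ of $X$ and $U'$ of $X'$ with period
$p$. Now consider any $d$ that occurs. The corresponding word $X[s,s+n)$
does not have period $p$, so it contains a letter just beyond one end of
$U$. The periodicity of $X'$ breaks at the matching position. So $d$ is
either the difference between the left ends of $U'$ and $U$ or the
difference between their right ends.
\end{proof}

\section{More labeled graphs--a normal form}\label{s:normal}

Let $\Gamma$ be a connected pairing of a reduced system $C$, with first
Betti number $n\ge2$. It has no vertices of valence one. Its
{\it natural edges} are the paths into which it is cut by the vertices of
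valence at least three, and there are at most $3n-3$ of them. For a
natural edge $e$, let $\rho(e)$ be the value of $\rho$ on its label.

\begin{definition}
For a scale $\ell$, let $\Gamma_\ell$ be the core of the union of the
natural edges $e$ of $\Gamma$ with $\rho(e)\le\ell$. We call $\Gamma$
{\it normal} if $\d\Gamma_\ell$ is reduced for every $\ell$.
\end{definition}

Each $\Gamma_\ell$ is a union of natural edges of $\Gamma$, and
$\Gamma_\ell\subset\Gamma_{2\ell}$. The graph $\Gamma_{1/2}$ is empty. If
$L$ is a scale at least as large as the number of letters of $C$, then
$\Gamma_L=\Gamma$.

\begin{prop}\label{p:normal}
Every incompressible class of connected fillings of $C$ with first Betti
number $n\ge2$ contains $S(\Gamma)$ for some normal $\Gamma$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:culler} the class contains some $S(\Gamma)$. Choose
$\Gamma$ so that the sequence
$$\big(|\Gamma_L|,|\Gamma_{L/2}|,\dots,|\Gamma_1|\big)$$
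is lexicographically least, where $|\cdot|$ counts chords. Suppose that
$B=\d\Gamma_\ell$ is not reduced.

The subsurface $S(\Gamma_\ell)$ is $\pi_1$-injective in $S(\Gamma)$, so it
kills no essential simple closed curve. In particular no circle of $B$ is
killed. Choose a sequence of cancellations that turns $B$ into a reduced
system $B_0$. By Lemma~\ref{l:culler}, $S(\Gamma_\ell)\sim S(\Delta_0)$
for a pairing $\Delta_0$ of $B_0$. Adding the cancelled pairs to
$\Delta_0$ gives a pairing $\Delta$ of $B$ that prunes to $\Delta_0$.
Hence $S(\Delta)\sim S(\Gamma_\ell)$.

Let $\Gamma'$ be the pairing of $C$ that agrees with $\Delta$ on the
letters of $B$, and with $\Gamma$ on the other letters. If $D$ is the set
of chords of $\Gamma$ outside $\Gamma_\ell$, then $S(\Gamma)$ and
$S(\Gamma')$ are obtained from $Q(C,D)$ by attaching the same discs and,
respectively, $S(\Gamma_\ell)$ and $S(\Delta)$. They are equivalent by
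Lemma~\ref{l:glue}.

Fix a scale $\ell'\ge\ell$, and let $E$ be the union of the natural edges
of $\Gamma$ with $\rho>\ell'$. The two sides of such an edge are still
paired with each other in $\Gamma'$. So the edge lies in a natural edge of
$\Gamma'$, which also has $\rho>\ell'$. Therefore $\Gamma'_{\ell'}$ is
contained in the core of $\Gamma'\setminus E$.

The graph $\Gamma\setminus E$ prunes to $\Gamma_{\ell'}$, and all the
pruned chords lie in $D$. Whether a chord can be pruned depends only on
$C$ and on the chords already deleted. So the same chords can be pruned
from $\Gamma'\setminus E$, and $|\Gamma'_{\ell'}|\le|\Gamma_{\ell'}|$. For
$\ell'=\ell$ this pruning leaves $\Delta$, and we get
$|\Gamma'_\ell|\le|\Delta_0|<|\Gamma_\ell|$. This contradicts the choice
of $\Gamma$.
\end{proof}

Given a normal $\Gamma$, fix for each natural edge $e$ a factorization
$yzy'$ that realizes $\rho(e)$. Call the nonempty factors {\it atoms}.
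There are at most $9n$ atoms, and an atom $a$ of $e$ has
$\per(a)\le\rho(e)$.

\begin{definition}
At scale $\ell$, an atom $a$ lying in $\Gamma_{2\ell}$ is
\begin{itemize}
\item {\it short} if $|a|\le20\ell$;
\item {\it critical} if $|a|>20\ell$ and $\ell<\per(a)\le2\ell$;
\item {\it quiet} if $|a|>20\ell$ and $\per(a)\le\ell$.
\end{itemize}
Its {\it weight} is $|a|/\ell$, $20$ or $0$ respectively. Let
$\Omega_\ell$ be the total weight of the atoms in $\Gamma_{2\ell}$, and
let $\nu_\ell$ be the first Betti number of $\Gamma_{2\ell}$ minus that of
$\Gamma_\ell$.
\end{definition}

An atom is critical at no more than one scale. Its weights at the scales
where it is short form part of a geometric series with sum at most $40$.
Hence
\begin{equation}\label{e:total}
\sum_\ell\Omega_\ell\le540\,n\qquad\text{and}\qquad\sum_\ell\nu_\ell=n.
\end{equation}

\section{One scale}\label{s:scale}

The following proposition lets us pass from $\d\Gamma_{2\ell}$ to
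$\d\Gamma_\ell$ without knowing $\Gamma$. We write $-C$ for the system $C$
with its orientation reversed.

\begin{prop}\label{p:scale}
There is an absolute constant $K_0\ge1$ with the following property. For
each reduced system $C$ and scale $\ell$ there is a random procedure,
depending only on $C$ and $\ell$, that either fails or returns a reduced
system $C^-$ and a filling $Q$ of $C\sqcup-C^-$. If $\Gamma$ is normal and
$\d\Gamma_{2\ell}$ is identified with $C$, then with probability at least
$$K_0^{-\Omega_\ell}/\nu_\ell!$$
the procedure does not fail and $C^-$ can be identified with
$\d\Gamma_\ell$ so that
$$S(\Gamma_{2\ell})\sim Q\cup S(\Gamma_\ell).$$
\end{prop}

\begin{proof}
There are three steps. In each of the first two we describe a random
choice, and also the outcome that is correct for a given $\Gamma$. In the
third we show that the correct outcomes determine the class of $Q$. Write
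$\Omega=\Omega_\ell$ and $\nu=\nu_\ell$. An interval is allowed to wind
more than once around a circle, unless it is a side of a path.

\medskip
\noindent{\it Step 1.} (Shorten the periodic parts.)
For a vertex $v$ of $C$, let $W(v)$ be the word of length $8\ell$ centered
at $v$. Call $v$ {\it deep} if $\ell<\per W(v)\le2\ell$. By
Lemma~\ref{l:rough}(1), $W(v)$ is then rough. A {\it run} is a component
of the subgraph spanned by the deep vertices. It is a point, an arc or a
circle.

If two deep vertices are at most $4\ell$ apart, then (FW) shows that their
words have the same least period and that all vertices between them are
deep. So each run $\run$ has a well-defined period $p_\run$, and distinct
runs are more than $4\ell$ apart.

Suppose we delete from $\run$ a subarc whose length is a multiple of
$p_\run$, and identify its endpoints.\footnote{We never delete a whole
circle.} The words $W(v)$ at the remaining vertices do not change. After
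any number of such deletions we therefore have a reduced system whose runs
are the shortened runs. Up to an isomorphism respecting the circles and
the runs, it depends only on how many periods were deleted from each run.

The procedure chooses, independently for each run, an integer $k_\run\ge0$
with probability $2^{-k_\run-1}$. It then shortens the run so that its
length lies in $[k_\run p_\run,(k_\run+1)p_\run)$, and fails if this is
impossible. Call the result $\bar C$, and divide it into cells by a fixed
rule. A {\it site} is a cell that shares a letter with a rough interval.

Here is the correct outcome. From each critical atom $a$, delete a subpath
that starts $8\ell$ edges from the beginning of $a$. Choose its length to
be a multiple of $\per(a)$ such that the remaining length lies in
$(18\ell,20\ell]$. Both sides of the deleted subpath lie in runs of period
$\per(a)$. This turns $\Gamma_{2\ell}$ into a graph $\bar\Gamma$ whose
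boundary is $\bar C$ for suitable integers $k_\run$. We fix such an
identification, and let $m$ be the number of sites of this $\bar C$.

\medskip
\noindent{\it Claim:} $m=O(\Omega)$.

Let $Y\subset\bar C$ be the union of the sides of the short atoms and of
the shortened critical atoms. It has at most $2\ell\Omega$ letters. We
show that a rough interval $I$ contains more than $\ell$ distinct letters
of $Y$. Sides of quiet atoms have more than $18\ell$ letters and a period
at most $\ell$. So if $I$ does not repeat a letter, then $I=yzy'$ with
$\per(y),\per(y')\le\ell$ and $z\subset Y$, and roughness gives
$|z|>\ell$. If $I$ repeats a letter, its circle has fewer than $18\ell$
letters and so lies in $Y$. The length of this circle is a period of $I$,
and so exceeds $\ell$.

Thus each site has more than $\ell$ letters of $Y$ within distance
$18\ell$. Each letter is that close to only $O(1)$ cells. The claim
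follows.

\medskip
The $2\ell$-neighborhoods of the runs of $\bar C$ have disjoint interiors
and are covered by sites. Each has length at least $\ell$, and a cell has
length at most $2\ell$. Since $p_\run>\ell$, we get
$\sum_\run(k_\run+1)\le4m$. So Step~1 is correct with probability at least
$2^{-4m}$.

\medskip
\noindent{\it Step 2.} (Choose the chords to cut.)
Call a natural edge of $\Gamma$ {\it big} if it lies in $\Gamma_{2\ell}$
and has $\rho>\ell$. By Lemma~\ref{l:rough}(1), every critical atom lies
in a big edge. We mark some paths in $\bar\Gamma$.
\begin{itemize}
\item In each shortened critical atom, mark the path of length $8\ell$
centered at the vertex where the deletion was made. Both of its sides lie
in runs.
\item In each big edge with no critical atom, mark one rough subpath. This
exists by Lemma~\ref{l:rough}(2).
\end{itemize}
The marked paths are rough and have no edges in common. Their sides are
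disjoint and are at least as long as a cell, so the first letters of the
sides lie in distinct sites. In each marked path choose a chord belonging
to $\Lambda(\sigma,\sigma')$, where $\sigma,\sigma'$ are its two sites
(Lemma~\ref{l:align}). Let $D$ be the set of chosen chords, and let
$D_0\subset D$ consist of those in critical atoms. The letters of $D$ occur
around $\bar C$ in the same cyclic order as the corresponding sites.

Since $D$ meets every big edge and no other natural edge,
\begin{equation}\label{e:core}
\Gamma_\ell\ \text{ is the core of }\ \bar\Gamma\setminus D.
\end{equation}
Let $D_1\subset D$ be a maximal subset whose deletion, with all vertices
kept, does not increase the number of components of $\bar\Gamma$. Each
chord of $D\setminus D_1$ separates its component of
$\bar\Gamma\setminus D_1$. By \eqref{e:core} it follows that $|D_1|=\nu$.
A separating edge has both of its letters on one boundary circle, and the
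two arcs between them run on opposite sides of the edge. So the chords of
$D\setminus D_1$ form a noncrossing matching on the circles of
$\bar C/D_1$.

The procedure regards the sites as points on the circles of $\bar C$. It
makes the following choices, each uniformly, and fails if there is nothing
to choose from.
\begin{enumerate}
\item It declares each site to be unused, of the first kind, or of the
second kind.
\item It chooses a perfect matching of the sites of the first kind and
performs surgery along it.
\item It chooses a noncrossing perfect matching of the sites of the second
kind on each resulting circle.
\item For each matched pair $\sigma,\sigma'$ it chooses a chord in
$\Lambda(\sigma,\sigma')$ and decides whether to put it in $D_0$.
\end{enumerate}
Along the correct sequence of choices the numbers of options are at most
$$3^m,\qquad(2\nu-1)!!\le2^m\,\nu!,\qquad2^m,\qquad(2k_0)^m.$$
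Call $\big((k_\run),D,D_0\big)$ the {\it record} of $\Gamma$. By the
claim, Steps~1 and~2 produce this record with probability at least
$K_0^{-\Omega}/\nu!$, for an absolute constant $K_0$.

\medskip
\noindent{\it Step 3.} (Put the periods back.)
Let $C^-$ be obtained from $\bar C/D$ by cyclically reducing each circle
and dropping the trivial ones. Let $\bar Q$ be $Q(\bar C,D)$ with discs
attached along its null-homotopic inner circles. Both depend only on the
record. By \eqref{e:core} and the normality of $\Gamma$, the system $C^-$
is $\d\Gamma_\ell$, and
$$S(\bar\Gamma)\sim\bar Q\cup S(\Gamma_\ell).$$

For $c\in D_0$, let $j_c$ be the number of periods deleted from its atom.
The atom is periodic, so these periods may be reinserted at the midpoint
of $c$. Thus $S(\Gamma_{2\ell})$ is obtained from $S(\bar\Gamma)$ by
changing the map in a thin strip along each $\alpha_c$, $c\in D_0$. A path
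crossing the strip now winds $j_c$ more times around the period. Let $Q_j$
be the surface $\bar Q$ with this changed map. Then
$$S(\Gamma_{2\ell})\sim Q_j\cup S(\Gamma_\ell).$$

The integers $j_c$ are not part of the record. However, for each run, the
sum of the $j_c$ over the letters of $D_0$ in that run is the number of
periods deleted from it, and this the record does determine. Suppose that
another graph has the same record, with integers $j'_c$. We show that
$Q_j\sim Q_{j'}$.

Let $G\subset\bar Q$ be the union of the runs of $\bar C$ and the arcs
$\alpha_c$, $c\in D_0$. Near a run, the labeling factors through a circle
labeled by a reduced cyclic word of length $p_\run$ that is not a proper
power. Such a labeled circle has no nontrivial automorphism. Indeed, a
rotation would make the word a proper power, and a reflection would fix a
vertex or invert an edge, which is impossible for a reduced word.

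For $c\in D_0$, the two sides of its marked path are inverse words that
each contain a full period. So the labeled circles of the two runs joined
by $\alpha_c$ are isomorphic, by an isomorphism under which the ends of
$\alpha_c$ have the same image. These isomorphisms are unique, and hence
consistent around any cycle in $G$. Therefore, on a regular neighborhood
of a component of $G$, the maps of $Q_j$ and $Q_{j'}$ factor through one
circle. They agree away from the strips. Along a run their difference has
degree $\pm\sum(j'_c-j_c)=0$, the sum being over the letters of $D_0$ in
that run. Applying Lemma~\ref{l:circle} to each component of $G$ gives
$Q_j\sim Q_{j'}$.

We can now finish the description of the procedure. If the outcome of
Steps~1 and~2 is the record of some normal graph, it returns $C^-$ and
$Q=Q_j$ for one such graph, fixed in advance. Otherwise it fails. By
Lemma~\ref{l:glue}, the conclusion of the proposition holds whenever the
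outcome is the record of $\Gamma$.
\end{proof}

\section{Proof of main results}

Set $K_1=K_0^{540}$.

\begin{prop}\label{p:upper}
Let $C$ be a reduced system and let $n\ge2$. There are at most $K_1^n\,n!$
incompressible classes of connected fillings of $C$ with first Betti
number $n$.
\end{prop}

\begin{proof}
Choose a scale $L$ at least as large as the number of letters of $C$. Run
the procedure of Proposition~\ref{p:scale} at the scales
$L/2,L/4,\dots,\frac12$ in turn. Start with $C$, and use each output
system as the next input. If no stage fails and the last system is empty,
glue the surfaces $Q$ together. This gives a random filling of $C$.

Each class in question contains $S(\Gamma)$ with $\Gamma$ normal, by
Proposition~\ref{p:normal}. By Proposition~\ref{p:scale},
Lemma~\ref{l:glue} and \eqref{e:total}, the random filling lies in this
class with probability at least
$$\prod_\ell\frac{K_0^{-\Omega_\ell}}{\nu_\ell!}\ \ge\
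\frac{K_1^{-n}}{n!}.$$
For different classes these events are disjoint.
\end{proof}

It remains to deal with compressible classes and to return to
representations. For $x\in\F$, let $a_g(x)$ be the number of classes of
fillings of the conjugacy class of $x$ by $\surface_g$. Let $i_g(x)$ be
the number of incompressible ones.

\begin{lemma}\label{l:compress}
We have $a_0(x)\le1$, and $a_g(x)\le a_{g-1}(x)+i_g(x)$ for $g\ge1$.
\end{lemma}

\begin{proof}
The first statement holds because $R$ is aspherical. For the second,
suppose that a filling kills an essential simple closed curve $\sigma$.

We may assume that $\sigma$ is nonseparating. Indeed, a separating
$\sigma$ cuts off a subsurface of positive genus, and the map extends to
the closed surface obtained by capping this subsurface. Make the extension
transverse to the midpoints of the petals. Either some curve in their
preimage is nonseparating, or some complementary region has positive
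genus. In both cases a nonseparating curve is killed.

Let $\tau$ be a simple closed curve crossing $\sigma$ once. Homotope the
map to be constant on an annulus around $\sigma$, and then change it on
this annulus so that $\tau$ is also killed. The new map is homotopic to
$\varphi\circ\pi$. Here $\pi:\surface_g\to\surface_{g-1}$ collapses a
one-holed torus to a point $b$, and $\varphi$ is a filling of genus
$g-1$.

The class of $\varphi\circ\pi$ depends only on the class of $\varphi$,
since homeomorphisms can be isotoped to be the identity near $b$ and
annuli can be isotoped off $b$. So at most $a_{g-1}(x)$ classes are
compressible.
\end{proof}

\begin{lemma}\label{l:dictionary}
There are at most $a_g(x)$ classes of genus $g$ representations of $x$.
\end{lemma}

\begin{proof}
A filling of genus $g$ gives a representation of $x$ after two choices.
The first is an orientation preserving identification of the surface with
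$\surface_g$. The second is a path from the image of the base point to the
vertex of $R$, chosen so that $\d_g$ is sent to $x$. Different choices
change the representation by an automorphism fixing $\d_g$ and by
conjugation by an element centralizing $x$. So its class is well defined,
and is invariant under homotopies and homeomorphisms.

A change of the map on an annulus has no effect on $\pi_1$ if the core
curve of the annulus bounds a disc. Otherwise, by van Kampen's theorem, it
is a fractional Dehn twist in the splitting along that curve. We thus have
a map from classes of fillings to classes of representations. It is onto,
because every homomorphism $H_g\to\F$ is induced by a map
$\surface_g\to R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound is Proposition~\ref{p:lower}. For the upper bound, let
$k\ge1$. If $x\ne1$, apply Proposition~\ref{p:upper} to a circle spelling
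the cyclic reduction of $x$ to get $i_k(x)\le K_1^{2k}(2k)!$. If $x=1$,
the boundary curve is killed and $i_k(x)=0$. By Lemmas~\ref{l:compress}
and~\ref{l:dictionary},
$$M_\F(g)\ \le\ \sum_{k=0}^gK_1^{2k}(2k)!\ \le\ (2K_1^2)^g\,(2g)!.$$
\end{proof}

Corollary~\ref{c:main} follows from Stirling's formula and the chain of
inequalities in the introduction.

\end{document}
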